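# A short proof of the Guśpiel–Gutowski theorem on universal edge-colored graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guśpiel and Gutowski proved that a graph class has a universal target for homomorphisms of $k$-edge-colored graphs exactly when its acyclic chromatic number is bounded. The smallest target then has between $k^{D}$ and $O(k^{\lceil D\rceil})$ vertices, where $D$ is the density of the class. We give a short proof that also improves their explicit constant. It replaces their passage through star colorings by one observation: contracting edges of a forest leaves a forest. The only outside result used is Hall's marriage theorem.

## 1. Introduction

Graphs are finite and simple. Graphs and graph classes are nonempty, and $[k]=\{1,\dots,k\}$.

A *$k$-edge-colored graph* is a graph with an arbitrary map from its edges to $[k]$. A *homomorphism* between two such graphs is a vertex map that sends each edge to an edge of the same color. A $k$-edge-colored graph $H$ is *$k$-universal* for a class $\mathcal F$ if every graph in $\mathcal F$, with every $k$-edge-coloring, has a homomorphism to $H$. Let $\lambda_{\mathcal F}(k)$ be the least number of vertices of such an $H$, or $\infty$ if there is none.

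An *acyclic $r$-coloring* is a partition of the vertices into independent sets $V_1,\dots,V_r$, any two of which induce a forest. The least such $r$ is the *acyclic chromatic number*. A *$d$-orientation* is an orientation with all in-degrees at most $d$. The *density* $D=D(\mathcal F)$ is the supremum of $|E(G')|/|V(G')|$ over all subgraphs $G'$ of graphs in $\mathcal F$.

### Known results

Alon and Marshall [2] proved that $\lambda_{\mathcal F}(k)\le rk^{r-1}$ if every graph in $\mathcal F$ has an acyclic $r$-coloring. Guśpiel and Gutowski showed that the exponent is governed by the density.

**Theorem A** ([6, Theorems 1, 5 and 7]). *Let $\mathcal F$ be a class of graphs and let $k\ge2$.*

*(a) Let $r,d$ be positive integers. If every graph in $\mathcal F$ has an acyclic $r$-coloring and a $d$-orientation, then*
$$\lambda_{\mathcal F}(k)\le 8dr^4\binom{8dr^4}{d}k^d .$$

*(b) The number $\lambda_{\mathcal F}(k)$ is finite if and only if the acyclic chromatic number is bounded on $\mathcal F$. In that case $k^{D}\le\lambda_{\mathcal F}(k)\le Ck^{\lceil D\rceil}$, where $C$ depends only on $\mathcal F$.*

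Guśpiel [5] later removed the ceiling for rational $D$. The "only if" statement in (b) has analogues for oriented graphs, due to Kostochka, Sopena and Zhu [8], and for colored mixed graphs, due to Das, Lahiri, Nandi, Sen and Taruni [4].

### What is new

Sections 2 and 3 prove all of Theorem A, with (a) in the following stronger form.

**Theorem 1.** *Under the hypotheses of Theorem A(a),*
$$\lambda_{\mathcal F}(k)\le q\binom qd k^d,\qquad\text{where } q=2dr^2 .$$

The proof of (a) in [6], the only earlier proof I know, has three stages:

1. A theorem of Albertson, Chappell, Kierstead, Kündgen and Ramamurthi [1] turns the acyclic coloring into a star coloring.
2. An auxiliary digraph is built from two rules on vertex triples. A bound on its in-degrees allows the star coloring to be refined to an "out-coloring" with $8dr^4$ colors.
3. The out-coloring is used to map the graph to an explicit target.

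We replace stages 1 and 2 by a single contraction argument applied to the acyclic coloring itself. Star colorings, the theorem from [1] and the in-degree analysis are no longer needed. The number of colors is also squared only once instead of twice.

For the "only if" statement in (b), we keep the product of homomorphisms used in [4, 6, 8] and finish by looking at the last vertex of a cycle. This avoids the second auxiliary digraph of [6] and the use of Nash-Williams' arboricity theorem in [4].

Section 4 is not needed for Theorem A. It gives an independent short route to the bound $O(k^d)$, through the inequality $\lambda_{\mathcal F}(k)\le\binom kd\lambda_{\mathcal F}(2d)$.

**Borrowed ideas.** A proper coloring with property $(*)$ below is an out-coloring in the sense of [6], a notion that goes back to [1, 9]. Our target is that of [6], with a sum in place of a minimum. The contraction argument extends Wood's observation [10] that an acyclic coloring of the 1-subdivision of a graph splits that graph into parts of small arboricity. The counting lower bound is the one in [6].

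## 2. Proof of Theorem 1

Recall that a union of at most $t$ forests, where $t\ge1$, has a proper $2t$-coloring. Indeed, each of its $n$-vertex subgraphs has fewer than $tn$ edges, and hence a vertex of degree less than $2t$, so we can color greedily.

Let $G\in\mathcal F$. Fix an acyclic coloring $V_1,\dots,V_r$ and a $d$-orientation of $G$, and write $u\to v$ for its arcs.

**Step 1.** *There is a proper coloring $g:V(G)\to[q]$ such that*
$$\text{if } u\to v,\text{ then } u \text{ is the only neighbor of } v \text{ with color } g(u).\tag{$*$}$$

List the in-neighbors of each vertex in some order, and fix $i\in[r]$. For each $j\ne i$ and each $s\in[d]$, take the forest $G[V_i\cup V_j]$ and treat every $v\in V_j$ as follows. If $v$ has an $s$-th in-neighbor and it lies in $V_i$, contract $v$ into it. Otherwise delete $v$. The result is a forest with vertex set $V_i$.

Color the union of these at most $dr$ forests properly with $2dr$ colors. Doing this for every $i$, with disjoint palettes, gives a proper coloring $g$ of $G$ with $2dr^2=q$ colors.

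To check $(*)$, let $u\in V_i$ be the $s$-th in-neighbor of $v\in V_j$, and let $w$ be another neighbor of $v$. If $w\notin V_i$, then $u$ and $w$ use different palettes. If $w\in V_i$, then contracting $v$ into $u$ turned $vw$ into an edge $uw$ of one of the forests. In both cases $g(w)\ne g(u)$.

**Step 2.** *The target.* Identify the edge colors with $\mathbb Z_k$. The vertices of $H$ are the pairs $(a,x)$, where $a\in[q]$ and $x\in\mathbb Z_k^q$ has at most $d$ nonzero coordinates. Whenever $a\ne b$, join $(a,x)$ and $(b,y)$ by an edge of color $x_b+y_a$. The graph $H$ does not depend on $G$ and has at most $q\binom qd k^d$ vertices.

Given an edge-coloring $c$ of $G$, map each vertex $v$ to $(g(v),x^v)$, where
$$x^v=\sum_{w\to v}c(wv)\,e_{g(w)}$$
and $e_1,\dots,e_q$ are the unit vectors. The sum has at most $d$ terms, so this is a vertex of $H$.

Let $uv$ be an edge. By $(*)$, no in-neighbor $w\neq u$ of $v$ has $g(w)=g(u)$. Hence $x^v_{g(u)}$ equals $c(uv)$ if $u\to v$, and equals $0$ otherwise. The same holds with $u$ and $v$ exchanged, so
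$$x^v_{g(u)}+x^u_{g(v)}=c(uv).$$
Since also $g(u)\ne g(v)$, the map is a homomorphism. $\square$

As $q\le 8dr^4$, Theorem A(a) follows.

## 3. Proof of Theorem A(b)

**Sufficiency and the upper bound.** Suppose every graph in $\mathcal F$ has an acyclic $r$-coloring. Its edges are then covered by $\binom r2$ forests, so $D$ is finite. If $D=0$, a single vertex is universal.

Otherwise put $d=\lceil D\rceil$. In a graph of $\mathcal F$, any $m$ edges have at least $m/d$ distinct ends. By Hall's theorem, applied with $d$ copies of each vertex, we can assign each edge to one of its ends so that no vertex receives more than $d$ edges. This is a $d$-orientation, as in Hakimi's theorem [7]. Theorem 1 now gives $\lambda_{\mathcal F}(k)\le Ck^{\lceil D\rceil}$.

**The lower bound.** Suppose $H$ is $k$-universal for $\mathcal F$ and has $p$ vertices. Let $G'$ be a subgraph of some $G\in\mathcal F$, with $n$ vertices and $m$ edges. Each of the $k^m$ edge-colorings of $G'$ extends to $G$, and so has a homomorphism to $H$. A map $V(G')\to V(H)$ is a homomorphism for at most one edge-coloring. Thus $k^m\le p^n$, and taking the supremum of $m/n$ gives $k^D\le p$.

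**Necessity.** Keep the same $H$. We have just shown that $D$ is finite, so fix an integer $s\ge1$ with $k^s\ge2D$.

Let $G\in\mathcal F$. Every subgraph of $G$ has a vertex of degree at most $2D$. We can therefore order $V(G)$ so that each vertex has at most $k^s$ earlier neighbors. Label the edges by words in $[k]^s$ so that, at each vertex, the edges to earlier neighbors get distinct words.

For each $\ell\in[s]$, the $\ell$-th letters form a $k$-edge-coloring of $G$. Let $h_\ell$ be a homomorphism from this edge-colored graph to $H$. Then $h=(h_1,\dots,h_s)$ is a proper coloring of $G$ with at most $p^s$ colors, and the unordered pair $\{h(u),h(v)\}$ determines the word on an edge $uv$.

On a cycle that receives only two colors under $h$, all edges would therefore carry the same word. But the two cycle edges at the vertex that comes last in the order carry different words. Hence $h$ is acyclic, and every graph in $\mathcal F$ has acyclic chromatic number at most $p^s$. $\square$

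This completes the proof of Theorem A.

## 4. A second route to the exponent

The exponent $d$ can also be obtained without refining the acyclic coloring at all.

**Proposition 2.** *If every graph in $\mathcal F$ has a $d$-orientation and $k\ge d\ge1$, then*
$$\lambda_{\mathcal F}(k)\le\binom kd\,\lambda_{\mathcal F}(2d).$$

*Proof.* Let $H$ be $2d$-universal. The new target has as vertices the pairs $(z,S)$, where $z\in V(H)$ and $S$ is a $d$-subset of $[k]$. If $zz'$ is an edge of color $t$ in $H$, join $(z,S)$ and $(z',S')$ by an edge whose color is the $t$-th smallest element of $S\cup S'$, provided that element exists.

Let $G\in\mathcal F$ have a $k$-edge-coloring $c$, and fix a $d$-orientation. For each vertex $v$, choose a $d$-set $S_v\subseteq[k]$ containing the colors of the edges entering $v$. Recolor each edge $uv$ by the rank of $c(uv)$ in $S_u\cup S_v$, which is a number in $[2d]$. If $h$ is a homomorphism from the recolored graph to $H$, then $v\mapsto(h(v),S_v)$ is a homomorphism from $(G,c)$ to the new target. $\square$

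If the graphs in $\mathcal F$ also have acyclic $r$-colorings, the Alon–Marshall bound for $2d$ colors gives
$$\lambda_{\mathcal F}(k)\le r(2d)^{r-1}\binom kd\qquad(k\ge d).$$

This constant is exponential in $r$, so the bound does not replace Theorem 1, but it is much better for small $r$. Planar graphs have density $3$ and, by Borodin's theorem [3], acyclic $5$-colorings. For them we obtain
$$\lambda(k)\le6480\binom k3<1080\,k^3\qquad(k\ge3),$$
whereas Theorem A(a) gives about $8.4\cdot10^{15}\,k^3$.

I was unable to consult the proof in [5], so I make no claim of priority over that paper for Proposition 2.

## References

[1] M. O. Albertson, G. G. Chappell, H. A. Kierstead, A. Kündgen and R. Ramamurthi, Coloring with no 2-colored $P_4$'s, *Electron. J. Combin.* 11 (2004), R26.

[2] N. Alon and T. H. Marshall, Homomorphisms of edge-colored graphs and Coxeter groups, *J. Algebraic Combin.* 8 (1998), 5–13.

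[3] O. V. Borodin, On acyclic colorings of planar graphs, *Discrete Math.* 25 (1979), 211–236.

[4] S. Das, A. Lahiri, S. Nandi, S. Sen and S. Taruni, On $(n,m)$-chromatic numbers of graphs having bounded sparsity parameters, arXiv:2306.08069.

[5] G. Guśpiel, Smaller universal targets for homomorphisms of edge-colored graphs, in *Computing and Combinatorics (COCOON 2019)*, Springer, 2019.

[6] G. Guśpiel and G. Gutowski, Universal targets for homomorphisms of edge-colored graphs, *J. Combin. Theory Ser. B* 127 (2017), 53–64; arXiv:1508.06454. Theorem numbers refer to the arXiv version.

[7] S. L. Hakimi, On the degrees of the vertices of a directed graph, *J. Franklin Inst.* 279 (1965), 290–308.

[8] A. V. Kostochka, É. Sopena and X. Zhu, Acyclic and oriented chromatic numbers of graphs, *J. Graph Theory* 24 (1997), 331–340.

[9] J. Nešetřil and P. Ossona de Mendez, Colorings and homomorphisms of minor closed classes, in *Discrete and Computational Geometry: The Goodman–Pollack Festschrift*, Springer, 2003, 651–664.

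[10] D. R. Wood, Acyclic, star and oriented colourings of graph subdivisions, *Discrete Math. Theor. Comput. Sci.* 7 (2005), 37–50.
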